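\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Exact Three-Body Recombination Rate of a Dilute Bose Gas near a Feshbach Resonance of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the decay of a dilute Bose gas into shallow molecules is calculated in the zero-range two-channel model, for every ratio of the scattering length $a>0$ to the resonance length $R$. The zero-energy three-body equation has a symmetry which exchanges small and large momenta. As a result, the recombination constant is exactly $32\pi^2(4\pi-3\sqrt3)(\hbar a^4/m)(Y-1)^2/Y$, where $Y$ is a Stieltjes integral with explicit moments. Rational approximations to $Y$ converge geometrically at every $a/R$, and the first one has a relative error below $0.0034\,a/R$. The narrow-resonance expansion converges for $a<4R$, and all its even orders beyond the known one vanish. In addition, $Y$ is expressed through two determinants whose zeros are the Efimov resonances at negative scattering length.
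\end{abstract}
\maketitle

\section{Introduction}

Strong losses of atoms near a Feshbach resonance were seen in the first experiments on $^{23}$Na condensates\cite{Inouye,Stenger}. A major cause is three-body recombination, in which two atoms bind and a third takes away the excess energy. Later the same process revealed Efimov states in $^{133}$Cs\cite{Kraemer}.

At a broad resonance the recombination constant $\alpha$ equals $a^4$ times a log-periodic function of the scattering length $a$\cite{Nielsen}, and this function is known exactly\cite{Macek,GME,MGE}. A resonance of finite width has a second length $R$, often written $R^*$. For the 907~G resonance of $^{23}$Na, $R\approx260$~\AA, and the measurements were made at $a\lesssim R$\cite{Petrov}. There the broad-resonance formula does not apply.

Both lengths are contained in the two-channel model\cite{Timmermans},
\begin{equation}\label{H}
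H=\frac{\hbar^2}{2m}\nabla\psi^\dagger\cdot\nabla\psi
+\frac{\hbar^2}{4m}\nabla\phi^\dagger\cdot\nabla\phi
-\gamma(\phi^\dagger\psi^2+h.c.)+h\phi^\dagger\phi .
\end{equation}
Here $\psi$ annihilates an atom, $\phi$ annihilates a closed-channel molecule, and $h$ is the detuning. Background scattering is left out, which is appropriate when $a$ and $R$ are much larger than the background scattering length and the range of the forces.

Yin and Ning\cite{YN} applied Fermi's golden rule to a condensate of density $n$ and found $32\sqrt3\pi^2\hbar n^3a^4/m$ recombination events per unit time and volume. Petrov\cite{Petrov} showed that the coefficient depends on $a/R$. He obtained two terms of its expansion for $a\ll R$ and computed the crossover numerically, finding a zero at $a\approx3.3R$. Gogolin, Mora and Egger\cite{GME} solved the limit $a\gg R$ analytically. Other work treats range corrections to that limit\cite{Ji}, or models with background scattering and a finite range\cite{PJL,Sorensen,Wang}. To our knowledge, the rate at intermediate $a/R$ has been available only from numerical solutions of the three-body problem.

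In this paper, we derive an exact formula for all $a/R$, Eqs.~(\ref{main}) and (\ref{Y}). It rests on a reflection symmetry at complex momenta. For $a<0$ the corresponding reflection is real, and it is implicit in the treatment of the highly excited trimers in Ref.~\cite{GME}. We show that for $a>0$ it fixes the recombination amplitude in terms of one positive function.

\section{The three-body equation}

We use units $\hbar=m=1$ and absorb the ultraviolet divergence of the molecular self-energy into $h$. The two-body amplitude is then $-1/(a^{-1}+Rk^2+ik)$, with $R=2\pi/\gamma^2$ and $1/a=-hR$. For $a>0$ there is one dimer. Its energy $-\kappa^2$ and its closed-channel weight $Z$ are given by
\begin{equation}
R\kappa^2+\kappa=\frac1a,\qquad Z=\frac{2\kappa R}{1+2\kappa R}.
\end{equation}

A three-body state has the form $(6^{-1/2}\int\Psi\,\psi^\dagger\psi^\dagger\psi^\dagger+\int\Phi\,\phi^\dagger\psi^\dagger)|0\rangle$. With $T$ the kinetic energy and $l$ the atom outside the pair $ij$, the Schr\"odinger equation reads
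\begin{align}
(E-T)\Psi&=-\frac{\sqrt6\gamma}{3}\sum_{i<j}\delta({\bf r}_i-{\bf r}_j)\Phi({\bf r}_i,{\bf r}_l),\\
(E-T-h)\Phi({\bf r},{\bf r}')&=-\sqrt6\gamma\Psi({\bf r},{\bf r},{\bf r}').
\end{align}
We take $E=i0$ and the incoming wave $\Psi=1$. Eliminating $\Psi$ gives the Skorniakov--Ter-Martirosian equation\cite{STM} in the form of Refs.~\cite{Petrov,GME},
\begin{equation}\label{stm}
\Big(Rq^2+q-\frac1a-i0\Big)\Phi({\bf k})-\frac1{\pi^2}\int\frac{\Phi({\bf k}')\,d^3k'}{k^2+k'^2+{\bf k}\cdot{\bf k}'}
=\sqrt6\gamma R(2\pi)^3\delta({\bf k}),
\end{equation}
where ${\bf k}$ is the atom-molecule relative momentum and $q=\sqrt3k/2$.

We define $\lambda=\sqrt{R/a}$ and $x=\ln(q\sqrt{aR})$, and write
\begin{equation}
\Phi({\bf k})=\Phi_0\Big[(2\pi)^3\delta({\bf k})-\frac{8\pi a}{k^2}u(x)\Big],\qquad \Phi_0=-\sqrt6\gamma Ra .
\end{equation}
After the angular integration, Eq.~(\ref{stm}) becomes
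\begin{equation}\label{eq}
(W-i0-K)u=-\lambda e^{-x},\qquad W(x)=1+2\lambda\sinh x .
\end{equation}
The operator $K$ is a convolution. Its kernel and the Fourier transform of the kernel are
\begin{equation}\label{K}
K(x)=\frac{4}{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1},\qquad
\hat K(s)=\frac{8}{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)} .
\end{equation}
Both are positive and even. The kernel is analytic for $|{\rm Im}\,x|<\pi/3$ and decays as $e^{-|{\rm Re}\,x|}$. We will often need the constant
\begin{equation}
b=\hat K(0)-1=\frac{4\pi}{3\sqrt3}-1\approx1.418399 .
\end{equation}

The function $W$ has one real zero $x_0$, at $q=\kappa$, with slope $W'=1+2\kappa R=\sqrt{1+4\lambda^2}$. An outgoing solution with a real source $S$ is a function
\begin{equation}\label{out}
f=\frac{S+Kf}{W-i0}
\end{equation}
for which $Kf$ is bounded. We denote the value of the numerator at $x_0$ by $N_f$. For $f=u$, boundedness of $Ku$ means that $u\to1$ at small momenta and $u\to0$ at large momenta. These are the physical boundary conditions.

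The pole at $x_0$ produces the wave $-(4a\Phi_0N_u/W')e^{ik_0r}/r$ in $\Phi$, where $k_0=2\kappa/\sqrt3$. The atom and the dimer separate with velocity $\sqrt3\kappa$, and $\Phi$ carries the fraction $Z$ of their flux. Since $\Phi_0^2=12\pi Ra^2$, the total flux is
\begin{equation}\label{flux}
\alpha=\frac{4\pi\sqrt3\kappa}{Z}\left|\frac{4a\Phi_0N_u}{W'}\right|^2=384\sqrt3\pi^2a^4\,\frac{|N_u|^2}{W'} .
\end{equation}
To leading order in the density, the number of events per unit time and volume is $\Gamma=\alpha n^3/6$ in a condensate and $\alpha n^3$ in a cold thermal gas\cite{Kagan}. Each event removes three atoms.

\section{Inversion symmetry}

We introduce two auxiliary solutions, $w$ with source $1$ and $v$ with source $S_v=-2\lambda\cosh x$. Because $(W-K)1=2\lambda\sinh x-b$, the combination
\begin{equation}\label{u}
u=\tfrac12(1+bw+v)
\end{equation}
solves Eq.~(\ref{eq}).

We first construct $w$ and $v$ in the strip $-\pi<{\rm Im}\,z<0$, where $W(z)$ has no zeros and $K$ acts along horizontal lines. Let $V(x)=1/(2\cosh x)$. For $c$ in the strip, the operator
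\begin{equation}\label{Tc}
T_c=V^{1/2}[W(x+c)-K]V^{1/2}
\end{equation}
is bounded on $L^2$ and analytic in $c$. Its anti-Hermitian part is
\begin{equation}
\lambda\sin({\rm Im}\,c)\,\frac{\cosh(x+{\rm Re}\,c)}{\cosh x}\le-\lambda|\sin({\rm Im}\,c)|\,e^{-|{\rm Re}\,c|}<0,
\end{equation}
so $T_c$ has a bounded inverse.

Suppose that $S$ is analytic in the strip and bounded on closed substrips. The equation $[W(x+c)-K]f_c=S(x+c)$ then has exactly one solution in the space $V^{1/2}L^2\subset L^1$, and this solution is analytic in $c$. The space is invariant under real translations, so uniqueness gives $f_{c+t}(x)=f_c(x+t)$ for real $t$. Hence $f_c(x)=f(x+c)$ for a single analytic function $f$, and $Kf$ is bounded on closed substrips. The choice $S=1$ defines $w$. To define $v$, we write $v=S_v/W+v_1$, where $v_1$ has the bounded source $K(S_v/W)$.

These functions can be continued to the real axis. The integral of $K(z-z')f(z')$ over the line ${\rm Im}\,z'=-\pi/6$ is analytic and bounded for $|{\rm Im}\,z+\pi/6|\le\pi/4$, and it continues $Kf$. Therefore $f=(S+Kf)/W$ extends above the real axis, with at most a simple pole at $x_0$. When the line of integration is raised to the real axis it passes below this pole, which is the prescription in Eq.~(\ref{out}). Thus $w$ and $v$ are outgoing solutions.

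Uniformly for $-\pi/2\le{\rm Im}\,z\le0$, we have $w=O(e^{-|{\rm Re}\,z|})$ and hence $Kw\to0$ at both ends. It follows that
\begin{equation}\label{ends}
v\to\mp1,\qquad wS_v\to\mp1\qquad\mbox{as }{\rm Re}\,z\to\pm\infty .
\end{equation}

Now consider the reflection
\begin{equation}
z\to-z-i\pi ,
\end{equation}
which corresponds to $q\to-1/(aRq)$. It maps the strip to itself, leaves $W$ and $K$ unchanged, and reverses the sign of $S_v$. By uniqueness, $w$ is even and $v$ is odd under it. Both $v$ and $wS_v$ are therefore odd functions of $y$ on the central line $z=y-i\pi/2$.

We move the segment $[-M,M]$, indented below $x_0$, down to the central line. The central part of each integral vanishes. By Eq.~(\ref{ends}), each of the two vertical sides contributes $-i\pi/2$ as $M\to\infty$. We obtain two sum rules, valid for every $\lambda$,
\begin{equation}\label{sum}
\lim_{M\to\infty}\int_{-M}^Mv\,dx=\lim_{M\to\infty}\int_{-M}^MwS_v\,dx=-i\pi .
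\end{equation}

\section{The three-body recombination}

Let $f$ and $g$ be outgoing solutions with sources $S_f$ and $S_g$, such that at infinity $f$ is bounded and $g$ decays exponentially. The kernel $K$ is real, even and integrable, so $\int g^*Kf=\int fKg^*$. We substitute Eq.~(\ref{out}) and use $(W-i0)^{-1}-(W+i0)^{-1}=2\pi i\,\delta(x-x_0)/W'$. This gives
\begin{equation}\label{green}
\int(fS_g-g^*S_f)\,dx=\frac{2\pi i}{W'}N_fN_g^* .
\end{equation}
If $f=g$ is the difference of two solutions of Eq.~(\ref{eq}), the left side vanishes. The amplitude $N_u$ is thus unique, and we may compute it from Eq.~(\ref{u}).

With $f=g=w$, Eq.~(\ref{green}) is the optical theorem,
\begin{equation}\label{opt}
Y\equiv\frac b\pi\,{\rm Im}\int w\,dx=\frac{b|N_w|^2}{W'} .
\end{equation}
With $f=v$ and $g=w$, the sum rules (\ref{sum}) make the left side equal to $-i\pi-i\pi$, so
\begin{equation}\label{recip}
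N_vN_w^*=-W' .
\end{equation}
In particular $N_w$ never vanishes. The constant in Eq.~(\ref{u}) has no pole, and $N_u=(bN_w+N_v)/2$. Equations~(\ref{opt}) and (\ref{recip}) then give
\begin{equation}
N_uN_w^*=\frac{W'}{2}(Y-1),\qquad \frac{|N_u|^2}{W'}=\frac b4\,\frac{(Y-1)^2}{Y}.
\end{equation}
Inserting this in Eq.~(\ref{flux}) and restoring the units, we arrive at the main result,
\begin{equation}\label{main}
\boxed{\;\alpha=32\pi^2(4\pi-3\sqrt3)\,\frac{\hbar a^4}{m}\,\frac{(Y-1)^2}{Y}\;}
\end{equation}

The function $Y$ can be evaluated on the central line, where $W=1-i\lambda/V(y)$. There the operator (\ref{Tc}) is $A-i\lambda$, with
\begin{equation}
A=V^{1/2}LV^{1/2},\qquad L=1-K .
\end{equation}
The operator $A$ is self-adjoint and contains neither $a$ nor $R$. In terms of the unit vector $\Omega=(2V/\pi)^{1/2}$, we have $\int w\,dx=(\pi/2)\langle\Omega|(A-i\lambda)^{-1}|\Omega\rangle$. Therefore
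\begin{equation}\label{Y}
\boxed{\;Y=\frac b2\int\frac{\lambda\,d\rho(t)}{\lambda^2+t^2},\qquad\lambda=\sqrt{R/a}\;}
\end{equation}
where $\rho$, the spectral measure of $A$ in the state $\Omega$, is one fixed probability distribution.

The support of $\rho$ lies in $[-\frac12,\frac12]$. The upper limit follows from $A\le V\le\frac12$. For the lower limit we use the function $j(y)=1/(1+\cosh y)$, whose Fourier transform is $2\pi s/\sinh\pi s$. It satisfies
\begin{equation}\label{89}
0<Kj\le\int\frac{s\hat K(s)}{\sinh\pi s}\,ds
=\frac4{\sqrt3}\Big[2\tan\theta-\frac{4\theta}{\pi\cos\theta}\Big]_{\theta=\pi/6}=\frac89 .
\end{equation}
By the Cauchy--Schwarz inequality, $\langle f|K|f\rangle\le\int|f|^2(Kj)/j\le\int(1+\cosh y)|f|^2$. Hence $L\ge-1/(2V)$ and $A\ge-\frac12$.

A distribution with bounded support is determined by its moments $c_n=\langle\Omega|A^n|\Omega\rangle$. In Fourier space $V$ has the kernel $\frac14{\rm sech}[\pi(s-s')/2]$, and $V^{1/2}\Omega$ is $\frac12{\rm sech}(\pi s/2)$. The moments are thus explicit integrals,
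\begin{equation}\label{cn}
c_n=\frac1{4^n}\int d^ns\,\prod_{i=1}^n[1-\hat K(s_i)]\prod_{i=0}^{n}{\rm sech}\frac{\pi(s_i-s_{i+1})}2,\qquad s_0=s_{n+1}=0 .
\end{equation}
Equations~(\ref{main}), (\ref{Y}) and (\ref{cn}) fix the rate for all $a,R>0$.

For a condensate the result can be written as
\begin{equation}\label{F}
\Gamma=32\sqrt3\pi^2\frac{\hbar n^3a^4}{m}F,\qquad F=\frac b2\Big(Y+\frac1Y-2\Big).
\end{equation}
The coefficient of Ref.~\cite{YN} corresponds to $F=1$. The known broad-resonance rate\cite{Macek,GME} has the form (\ref{main}) with $Y=(\cosh\pi\nu+\sin\delta)/(\cosh\pi\nu-\sin\delta)$, where $\nu\approx1.00624$ and $\delta=\nu\ln a+{\rm const}$.

\section{Bounds and expansions}

The rate can be computed from the moments to any accuracy. We define
\begin{equation}
Y_n=\frac{b\lambda}2\max_p\int\big[2p(t^2)-(\lambda^2+t^2)p(t^2)^2\big]d\rho(t),
\end{equation}
where $p$ runs over real polynomials of degree less than $n$. This is a quadratic problem in $n$ variables, so $Y_n$ is a rational function of $\lambda$ and $c_2,\ldots,c_{4n-2}$. These are the classical approximants of the moment problem\cite{Akhiezer}. Completing the square gives
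\begin{equation}
Y-Y_n=\frac{b\lambda}2\min_p\int\frac{[1-(\lambda^2+t^2)p(t^2)]^2}{\lambda^2+t^2}\,d\rho(t).
\end{equation}
We choose the expression in square brackets to be $T_n(1-8t^2)/T_n(1+8\lambda^2)$, with $T_n$ the Chebyshev polynomial. Since $|T_n(1-8t^2)|\le1$ on the support of $\rho$,
\begin{equation}\label{conv}
Y_n\le Y\le Y_n\coth^2(2n\,{\rm arcsinh}\,2\lambda).
\end{equation}
The convergence is geometric at every $a/R$.

The first approximant is much better than Eq.~(\ref{conv}) suggests. Let $\sigma^2=c_2-c_1^2$. Splitting the Hilbert space into $\Omega$ and its orthogonal complement gives
\begin{equation}
\int\frac{d\rho(t)}{t-i\lambda}=\frac1{c_1-i\lambda-\sigma^2G},
\end{equation}
where $G$ is an average of $1/(t-i\lambda)$ over another probability distribution. Hence $G$ lies in the disk with center $i/(2\lambda)$ and radius $1/(2\lambda)$. The left side then lies in the disk with center $[c_1+i\lambda+i\sigma^2/(2\lambda)]/(\lambda^2+c_2)$ and radius $\sigma^2/[2\lambda(\lambda^2+c_2)]$. Taking the imaginary part, we find
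\begin{equation}\label{bound}
Y_1\le Y\le Y_1\Big(1+\sigma^2\frac aR\Big),\qquad Y_1=\frac b2\,\frac{\lambda}{\lambda^2+c_2}.
\end{equation}

To evaluate $c_1$ and $c_2$, we write
\begin{equation}\label{KV}
\hat K(s)=\frac4{\sqrt3}\int\frac{e^{\theta s}\,d\theta}{\cosh(\pi s/2)},\qquad
(K*V)(y)=\frac4{\sqrt3\pi}\int\frac{(y+i\theta)\,d\theta}{\sinh(y+i\theta)},
\end{equation}
where the second formula follows from the first by Fourier transformation. All $\theta$ integrals run over $|\theta|\le\pi/6$. With $\int d\theta/\cos\theta=\ln3$ and $\int e^{\theta s}{\rm sech}^3(\pi s/2)\,ds=(1-4\theta^2/\pi^2)/\cos\theta$, Eq.~(\ref{cn}) gives
\begin{equation}
c_1=\frac1\pi-\frac{\ln3}{\sqrt3}+\frac4{\sqrt3\pi^2}\int\frac{\theta^2\,d\theta}{\cos\theta}.
\end{equation}

The second moment is $c_2=(2/\pi)\int V(V-K*V)^2dy$. The term without $K$ equals $1/8$. By Parseval's identity, the term linear in $K$ is minus one half of the integral in Eq.~(\ref{89}), namely $-4/9$. For the quadratic term we use Eq.~(\ref{KV}) and
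\begin{equation}
\int\frac{(y+i\theta)(y+i\theta')\,dy}{\cosh y\,\sinh(y+i\theta)\sinh(y+i\theta')}
=\pi\frac{\theta\theta'-\pi^2/4}{\cos\theta\cos\theta'}
+\frac{\pi^2}2\frac{\theta-\theta'}{\sin(\theta-\theta')}\Big(\frac1{\cos\theta}+\frac1{\cos\theta'}\Big).
\end{equation}
This integral is done by residues. The denominator changes sign under $y\to y+i\pi$, so one writes the numerator as $Q(y)+Q(y+i\pi)$ with a quadratic $Q$ and collects the poles at $i\pi/2$, $i(\pi-\theta)$ and $i(\pi-\theta')$. The result is
\begin{equation}
c_2=-\frac{23}{72}-\frac43\ln^23+\frac{16}{3\pi}J,\qquad
J=\iint\frac{(\theta-\theta')\,d\theta\,d\theta'}{\cos\theta\,\sin(\theta-\theta')}.
\end{equation}
The Taylor series of the integrands converge rapidly and give $\int\theta^2d\theta/\cos\theta=0.104273$ and $J=1.188166$. Thus
\begin{equation}
c_1=-0.291575,\qquad c_2=0.088384,\qquad\sigma^2=0.003368 .
\end{equation}
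The elementary function $Y_1$ therefore has a relative error below $0.0034\,a/R$. The resulting limits on $F$ are listed in Table~\ref{tab}.

\begin{table}
\caption{\label{tab}Limits on the factor $F$ from Eq.~(\ref{bound}), compared with the two-term expansion $\lambda-b$ of Ref.~\cite{Petrov}.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$a/R$ & $F$ & $\lambda-b$\\ \hline
$1/16$ & $2.727$ to $2.729$ & $2.582$\\
$1/4$ & $0.870$ to $0.872$ & $0.582$\\
$1$ & $0.130$ to $0.133$ & $-0.418$\\
$2$ & $0.016$ to $0.019$ & $-0.711$
\end{tabular}
\end{ruledtabular}
\end{table}

For $\lambda>\frac12$ the integrand of Eq.~(\ref{Y}) decreases with $\lambda$. At $\lambda=\frac12$ we have $Y\ge Y_1>1$, while $Y\to0$ as $\lambda\to\infty$. So the rate has exactly one zero $a_+$ in the range $0<a<4R$, and Eq.~(\ref{bound}) locates it,
\begin{equation}
3.20R<a_+<3.34R .
\end{equation}
This proves the existence of the zero found numerically in Ref.~\cite{Petrov}. As $a$ grows from $0$ to $a_+$, $F$ falls monotonically from infinity to zero. It passes the golden-rule value $F=1$ at $a\approx0.22R$.

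The narrow-resonance expansion follows as well. The function $2\lambda Y/b=\int d\rho/(1+t^2/\lambda^2)$ is analytic in $1/\lambda^2$ for $|\lambda|>\frac12$, and its real part is positive there. Hence $Y$ and $1/Y$ have expansions in odd powers of $\lambda$ which converge for $a<4R$. From Eq.~(\ref{F}),
\begin{equation}\label{series}
F=\lambda-b+\Big(\frac{b^2}4+c_2\Big)\frac1\lambda-\Big(\frac{b^2c_2}4+c_4-c_2^2\Big)\frac1{\lambda^3}+O(\lambda^{-5}).
\end{equation}
The first two terms agree with Petrov's perturbative calculation\cite{Petrov}, which is an independent check of Eq.~(\ref{main}). The next coefficient is $0.59135$. Apart from the constant $-b$, no even power of $\lambda$ occurs at any order.

Finally, Eq.~(\ref{Y}) limits how fast the rate can vary. The logarithmic derivative of $\lambda/(\lambda^2+t^2)$ with respect to $\lambda$ gives $|d\ln Y/d\ln\lambda|\le1$. We define $\eta\ge0$ by $\alpha=128\pi^2(4\pi-3\sqrt3)(\hbar a^4/m)\sinh^2\eta$, so that $\eta=\frac12|\ln Y|$. Any two positive scattering lengths at the same resonance then obey
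\begin{equation}\label{lip}
|\eta(a)-\eta(a')|\le\frac14\left|\ln\frac{a}{a'}\right| .
\end{equation}
The constant $\frac14$ is reached as $a/R\to0$. This inequality can be tested without knowing $R$.

\section{Connection to Efimov resonances}

For $a<0$, the same change of variables with $|a|$ in place of $a$ gives $W=1+\varepsilon/V(x)$, where $\varepsilon=\sqrt{R/|a|}$. A trimer reaches the three-atom threshold when $(W-K)f=0$, that is, when $-\varepsilon$ is an eigenvalue of $A$. The Efimov resonances are therefore the positive zeros of
\begin{equation}
\Delta_\pm(\varepsilon)={\det}_\pm\big[(A+\varepsilon)(V+\varepsilon)^{-1}\big],
\end{equation}
where the determinants are taken on even and on odd functions. They exist because $V-A=V^{1/2}KV^{1/2}$ is positive and has the finite trace $\pi K(0)/2$.

To express $Y$ through $\Delta_\pm$, we adapt an idea developed for operators with a hyperbolic-secant kernel\cite{TW,HMO}. Let $\tau$ be multiplication by $\tanh(\pi s/2)$ in Fourier space. It commutes with $L$ and exchanges even and odd functions. The addition formula for $\cosh$ gives
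\begin{equation}\label{rank}
V-\tau V\tau=V^{1/2}|\Omega\rangle\langle\Omega|V^{1/2}.
\end{equation}
Let $P=1-|\Omega\rangle\langle\Omega|$. For even $f$, Eq.~(\ref{rank}) says that $\|V^{1/2}\tau f\|=\|PV^{1/2}f\|$. Since $V$ and $\tau$ have dense ranges, the rule $UV^{1/2}\tau f=PV^{1/2}f$ defines a unitary map $U$ from the odd functions onto the even functions orthogonal to $\Omega$. On odd functions, Eq.~(\ref{rank}) says that $\tau V\tau=V$. With $A_\pm$ the even and odd parts of $A$, it follows that
\begin{equation}\label{inter}
PA_+^2P=UV^{1/2}L\,\tau V\tau\,LV^{1/2}U^\dagger=UA_-^2U^\dagger .
\end{equation}
The same relation, with the same $U$, holds for $V$ in place of $A$.

We now apply Cramer's rule to the pair of operators $\lambda^2+A_+^2$ and $\lambda^2+V_+^2$. By Eq.~(\ref{inter}), the minors are the corresponding operators on odd functions, so
\begin{equation}
\frac{\langle\Omega|(\lambda^2+A^2)^{-1}|\Omega\rangle}{\langle\Omega|(\lambda^2+V^2)^{-1}|\Omega\rangle}
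=\frac{\det_-[(\lambda^2+A^2)(\lambda^2+V^2)^{-1}]}{\det_+[(\lambda^2+A^2)(\lambda^2+V^2)^{-1}]}
=\left|\frac{\Delta_-(i\lambda)}{\Delta_+(i\lambda)}\right|^2 .
\end{equation}
The denominator on the left is an elementary integral, equal to $2/(\lambda\sqrt{1+4\lambda^2})$. We obtain
\begin{equation}\label{det}
Y=\frac{b}{\sqrt{1+4R/a}}\left|\frac{\Delta_-(i\sqrt{R/a})}{\Delta_+(i\sqrt{R/a})}\right|^2 .
\end{equation}
The same two functions thus give the Efimov resonances on the real axis and the recombination rate on the imaginary axis.

The first resonance has been located numerically at $R/|a|=0.0917249$\cite{Nishida}, so the lowest eigenvalue of $A$ is $-0.3029$. This is close to $c_1$. Most of the weight of $\rho$ lies near this eigenvalue, which explains the accuracy of $Y_1$.

\section{Unequal masses}

The argument extends to two identical bosons of mass $M$ which interact only with a third particle of mass $M'$. The case $R=0$ was solved in Ref.~\cite{HHP}. Let $m_r$ be the reduced mass and $\sin\varphi=M/(M+M')$. In Eq.~(\ref{stm}) we now have $q=k\cos\varphi$, and the kernel is $1/[2\pi^2(k^2+k'^2+2\sin\varphi\,{\bf k}\cdot{\bf k}')]$. Writing $\Phi=\Phi_0[(2\pi)^3\delta({\bf k})-4\pi au/k^2]$, we recover Eq.~(\ref{eq}) with
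\begin{equation}
K(x)=\frac1{\pi\sin2\varphi}\ln\frac{\cosh x+\sin\varphi}{\cosh x-\sin\varphi},\qquad
\hat K(s)=\frac{2\sinh\varphi s}{s\sin2\varphi\,\cosh(\pi s/2)},
\end{equation}
and $b=2\varphi/\sin2\varphi-1$. This kernel is even, positive, exponentially decaying and analytic for $|{\rm Im}\,x|<\pi/2-\varphi$. The derivation of $N_u$ is unchanged, provided the line used for the continuation is taken close enough to the real axis.

Each of the two resonant pairs contributes $4\pi Ra^2$ to $\Phi_0^2$. The outgoing amplitude is $-2a\Phi_0N_u/W'$ and the velocity is $\kappa\cos\varphi/m_r$. The flux is therefore
\begin{equation}
\alpha=16\pi^2b\cos\varphi\,\frac{\hbar a^4}{m_r}\,\frac{(Y-1)^2}{Y},
\end{equation}
with $Y$ given by Eqs.~(\ref{Y}), (\ref{cn}) and (\ref{det}) for the new kernel. The support of $\rho$ now lies in $[-b/2,1/2]$.

\section{Conclusion}

In conclusion, the three-body recombination rate of a dilute Bose gas has been obtained in the zero-range two-channel model for every resonance width. An inversion symmetry reduces the rate to a single Stieltjes integral $Y$. This integral is not an elementary function, but its moments are explicit and its rational approximations have known error bounds. The formula gives the narrow-resonance expansion to all orders with a proof of convergence, establishes the first recombination zero, and ties the rate to the Efimov resonances on the other side of the Feshbach resonance.

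The calculation is restricted to zero collision energy and to leading order in the density. It does not include background scattering or decay into deeply bound molecules, both of which can matter in alkali gases. Background scattering and a finite collision energy destroy the inversion symmetry in its present form, and it remains open whether a comparable formula exists in those cases.

\end{document}
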